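# The House Takes a Cut: A Short Proof for Streaming Coin Tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assadi and Wang proved that the most biased of $n$ coins, with known gap $\Delta$, can be found with probability $1-\delta$ in one pass, storing one coin and making $O(n\Delta^{-2}\log(1/\delta))$ tosses. We give a new algorithm with a two-step proof. The coins gamble against each other, and the house takes a fixed cut of every round. The game ends quickly because the money runs out. The best coin is unlikely to go broke because the game favours it even after the cut. The proof gives the explicit worst-case bound $n\Delta^{-2}\ln(1/\delta)+3n/\Delta$. The same idea gives short proofs of Assadi and Wang's top-$k$ and noisy-comparison theorems.

## 1. Introduction

Coins with unknown biases (probabilities of heads) arrive one at a time in an arbitrary order. All tosses are independent. An algorithm may toss the arriving coin and any coin it has stored. A discarded coin is lost forever. The algorithm is given $\Delta\in(0,1]$ and is promised that the bias of one coin, the *best* coin, exceeds every other bias by at least $\Delta$. This is the model of [1].

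**Theorem 1.** *For every $\delta\in(0,1)$ there is a one-pass algorithm that stores a single coin and outputs the best coin with probability at least $1-\delta$. On every run with $n$ coins, the number of tosses is at most*
$$\frac{n\ln(1/\delta)}{\Delta^2}+\frac{3n}{\Delta}.$$
*The algorithm does not need to know $n$.*

For $\delta\le 1/2$ this is $O(n\Delta^{-2}\log(1/\delta))$, which is the main theorem of Assadi and Wang [1, Theorem 1]. Section 4 gives the same asymptotic bound in the degenerate range $\delta>1/2$.

### Previous results

With unlimited memory, $O(n\Delta^{-2}\log(1/\delta))$ tosses suffice by the median elimination algorithm of Even-Dar, Mannor and Mansour [4]. Mannor and Tsitsiklis [9] proved the matching lower bound. I know of two earlier ways to reach this bound with single-coin memory and arbitrary arrival order.

* **Assadi and Wang [1].** A stored "king" accumulates a budget and faces each challenger in a sequence of tests of geometrically growing size. One lemma shows that the best coin becomes king, by a union bound over the tests. A second shows that it stays king. That lemma bounds the expected cost of a challenge, proves that the cost is sub-exponential, applies Bernstein's inequality, and takes a union bound over all prefixes of the stream.

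* **Jin, Huang, Tang and Xiao [7].** They solve the more general problem of identifying an $\varepsilon$-best arm with no gap assumption, and they sample only the arriving arm. Their algorithm uses doubling sample sizes, growing confidence levels and a randomized replacement threshold. Correctness needs a multi-case analysis. The sample bound is stated in expectation and needs a separate probabilistic argument.

Related algorithms assume a random arrival order [5] or store $O(\log^* n)$ arms [8].

### What is new

The contribution is the algorithm of Section 2 and its proof, along with the explicit bound. The algorithm treats the stored coin and the arriving coin symmetrically. As a result, "becomes king" and "stays king" merge into a single event: the best coin never goes broke. The proof has no hierarchy of tests, no estimate of the length of an individual duel, no Bernstein inequality and no union bound. It uses Markov's inequality and one calculus estimate, which is proved below.

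Several ingredients have precedents. Paying for tosses with a fixed allowance per arriving coin comes from [1]. Our first duel is Paulson's triangular sequential test [10]. The Winner Stays algorithm of Chen and Frazier [3] carries zero-sum scores from duel to duel and is analysed by gambler's ruin. The exponential bound on ruin goes back to de Moivre and Lundberg. The step that is new, to my knowledge, is to give every coin one lifetime score and make the game negative-sum. That one score then controls both the cost and the error.

## 2. Proof of Theorem 1

### The algorithm

> Every coin starts with a **fortune** of $h=\dfrac{\ln(1/\delta)}{2\Delta}$. Store the first coin. Each later coin $b$ plays a **duel** with the stored coin $a$, as follows.
>
> 1. While both fortunes $w_a,w_b$ are positive, play a **round**. Toss $a$ and $b$ once each, with outcomes $x,y\in\{0,1\}$, and set
> $$w_a\leftarrow w_a+(x-y)-\tfrac{\Delta}{2},\qquad w_b\leftarrow w_b+(y-x)-\tfrac{\Delta}{2}.$$
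> 2. Store the richer coin with its current fortune and discard the other. Break ties arbitrarily.
>
> At the end of the stream, output the stored coin.

In the analysis all $n$ coins have a fortune at all times. A coin that has not yet arrived has fortune $h$, and a discarded coin keeps its last fortune.

We use Hoeffding's lemma [6] for one toss $x$ of a coin with bias $p$:
$$\mathbb E\,e^{sx}\le e^{sp+s^2/8}\qquad\text{for all real } s. \tag{1}$$
This follows from Taylor's theorem, since $f(s)=\ln(1-p+pe^s)$ satisfies $f(0)=0$, $f'(0)=p$ and $f''=f'(1-f')\le 1/4$.

### Step 1: the money runs out

The fortunes initially sum to $nh$, and each round lowers their sum by exactly $\Delta$. A coin plays only while its fortune is positive, and it loses at most $3/2$ in a round. So no fortune ever falls below $-3/2$. After $T$ rounds we therefore have $nh-T\Delta\ge-3n/2$, and the number of tosses is
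$$2T\le\frac{2nh+3n}{\Delta}=\frac{n\ln(1/\delta)}{\Delta^2}+\frac{3n}{\Delta}.$$

### Step 2: the best coin rarely goes broke

Let $W$ be the fortune of the best coin. Before any round, condition on the past, which determines the two coins that play. If the best coin is not one of them, $W$ does not change. Otherwise $W$ changes by $x-y-\Delta/2$, where $x$ and $y$ are fresh independent tosses whose biases satisfy $p-q\ge\Delta$. Applying (1) to $x$ with $s=-2\Delta$ and to $y$ with $s=2\Delta$ gives
$$\mathbb E\,e^{-2\Delta(x-y-\Delta/2)}\le e^{-2\Delta(p-q)+2\Delta^2}\le 1. \tag{2}$$
So no round increases the expectation of $e^{-2\Delta W}$. By Step 1 the number of rounds has a deterministic bound, and induction over the rounds gives
$$\mathbb E\,e^{-2\Delta W_{\rm final}}\le e^{-2\Delta h}=\delta .$$
A duel ends only when the poorer coin has fortune at most $0$, so every discarded coin has fortune at most $0$. By Markov's inequality,
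$$\Pr[\text{the best coin is discarded}]\le\Pr\big[e^{-2\Delta W_{\rm final}}\ge1\big]\le\delta. \qquad\blacksquare$$

As in [1], the algorithm is online: with probability at least $1-\delta$, it holds the best coin at all times after that coin arrives. Its extra storage is also small. Each of the two fortunes it tracks has the form $h+i-j\Delta/2$ for integers $|i|\le j\le T$, so four counters of $O(\log T)$ bits suffice.

## 3. The same argument for top-$k$ and noisy comparisons

Assadi and Wang describe their top-$k$ theorem [1, Theorem 2] as their main technical contribution. Their proof uses $k$ kings, a buffer, random pivots, and a decomposition of the run into risky and non-risky trials. The two steps above prove it directly.

**Theorem 2.** *Let $\delta\in(0,1/2]$. Suppose each of the $k$ largest biases exceeds each remaining bias by at least $\Delta$. There is a one-pass algorithm that holds at most $5k$ coins, always makes $O(n\Delta^{-2}\log(k/\delta))$ tosses, and outputs the top $k$ coins with probability at least $1-\delta$.*

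*Proof.* Call the top $k$ coins *good* and the others *bad*. In a *game of length $m$*, two coins are tossed $m$ times each and the one with more heads wins, with ties broken arbitrarily. For tosses $x$ of a good coin and $y$ of a bad coin, (2) says that $\mathbb E\,e^{-2\Delta(x-y)}\le e^{-\Delta^2}$. Independence and Markov's inequality then give
$$\Pr[\text{the good coin gets no more heads than the bad coin}]\le e^{-m\Delta^2}. \tag{3}$$

Set
$$h=\lceil\log_{5/4}(2k/\delta)\rceil,\qquad m=\lceil3/\Delta^2\rceil,\qquad m'=\lceil\Delta^{-2}\ln(8k^2/\delta)\rceil .$$

> Add each arriving coin to memory with fortune $h$. While $5k$ coins are held, choose a uniformly random pair of them and play a game of length $m$. The winner gains $1$. The loser pays $2$, and is discarded if its fortune is now at most $0$.
>
> At the end of the stream, toss each remaining coin $m'$ times and output the $k$ with the most heads.

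*Cost.* Each game lowers the total fortune by $1$, and no fortune falls below $-1$. So there are at most $n(h+1)$ games. The number of tosses is at most $2mn(h+1)+nm'=O(n\Delta^{-2}\log(k/\delta))$.

*Correctness.* Fix a good coin and let $W$ be its fortune. Condition on the past and on this coin being chosen for the next game. Its opponent is uniform among the other $5k-1$ coins held, so by (3) it loses with probability at most
$$\frac{k-1}{5k-1}+e^{-3}<\frac15+\frac1{20}=\frac14 .$$
The game therefore multiplies $(4/5)^W$ by a factor whose expectation is at most
$$\frac34\cdot\frac45+\frac14\cdot\frac{25}{16}=\frac{317}{320}<1 .$$
As in Step 2, the coin is discarded with probability at most $(4/5)^h\le\delta/(2k)$. Hence all good coins survive with probability at least $1-\delta/2$.

If they all survive, at most $4k^2$ good–bad pairs remain. By (3), the final tosses misorder or tie some such pair with probability at most $4k^2e^{-m'\Delta^2}\le\delta/2$. ∎

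**Noisy comparisons** [1, Theorem 3]. Here the stream consists of totally ordered elements. Each comparison of two held elements is correct with probability at least $1/2+\gamma$, conditionally on the past.

Put $\Delta=\gamma$. Replace each pair of tosses by one comparison, and replace $x-y$ by $d=\pm1/2$, positive when the first element is reported to be larger. If the first element really is larger, then $d+1/2$ is a coin toss with conditional bias at least $1/2+\gamma$. So (1) gives
$$\mathbb E\,e^{-2\gamma d}\le e^{-2\gamma^2+\gamma^2/2}\le e^{-\gamma^2}.$$
Thus (2) and (3) still hold. The proof of Theorem 1 now finds the maximum with one stored element and $O(n\gamma^{-2}\log(1/\delta))$ comparisons, for $\delta\le1/2$.

In Theorem 2 only the final step must change. The deterministic selection algorithm of Blum et al. [2] finds the $k$ largest of $N$ elements with at most $CN$ exact comparisons, for an absolute constant $C$. Run it on the $N<5k$ survivors, stopping it if it exceeds this bound. Decide each comparison by a game of length $\lceil\gamma^{-2}\ln(10Ck/\delta)\rceil$. By (3), all these decisions are correct with probability at least $1-\delta/2$. The whole algorithm uses $O(k)$ memory and $O(n\gamma^{-2}\log(k/\delta))$ comparisons.

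## 4. Two boundary cases

**Error probability above $1/2$.** The bound $O(n\Delta^{-2}\log(1/\delta))$ remains achievable as $\delta\to1$. Let $\eta=1-\delta<1/2$ and $L=\lfloor1/(2\eta)\rfloor\ge1/(4\eta)$. Choose a uniformly random residue modulo $L$. Run the algorithm of Section 2, with error parameter $1/2$, on the coins whose positions have that residue. It outputs the best coin with probability at least $1/(2L)\ge\eta$.

If at most one coin is selected, there are no tosses. Otherwise $n>L$, and at most $2n/L\le8\eta n\le8n\ln(1/\delta)$ coins are selected. By Step 1, which does not use the gap promise, the total cost is at most $4/\Delta^2$ times the number of selected coins.

**Several best coins.** It is remarked in [1] that several coins may share the top bias, with $\Delta$ the gap to the next distinct bias. To allow this, after each duel raise the survivor's fortune to $h$ if it is lower. This adds at most $h+3/2$ per duel, so the bound in Step 1 at most doubles.

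Let $c$ be the last top coin to arrive. If another top coin is stored when $c$ arrives, follow the survivor of their duel from the end of that duel. Otherwise follow $c$ from its arrival. In both cases we follow a top coin that starts with fortune at least $h$ and meets only coins whose bias is at least $\Delta$ lower. Raising its fortune only decreases $e^{-2\Delta W}$. So Step 2 applies, and this coin is output with probability at least $1-\delta$.
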